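\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\res}{\mathrm{res}}
\newcommand{\core}{\mathrm{core}}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Growth of Sobolev norms and total energy transfer\\ in the von K\'arm\'an plate equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the undamped, unforced von K\'arm\'an plate equations on a rectangular torus with arbitrary periods. Let $s>1$, $s\neq 2$. We prove that arbitrarily small smooth data in $H^s\times H^{s-2}$ can give solutions that become arbitrarily large in that space. In fact, after a linear change of time, the norm can follow any prescribed continuous nonnegative function with any accuracy. We also construct small solutions that carry almost all of their energy to a single Fourier mode, whose frequency exceeds the initial ones by any given factor. No arithmetic condition on the periods is needed.
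\end{abstract}

\tableofcontents

\section{Introduction}

The free vibrations of a thin elastic plate are described by the F\"oppl--von K\'arm\'an equations
\begin{equation}\label{eq:vK}
\left\{\begin{aligned}
&\partial_t^2 w+\Delta^2 w=[w,\chi],\\
&\Delta^2\chi=-[w,w],
\end{aligned}\right.
\qquad
[f,g]=f_{x_1x_1}g_{x_2x_2}+f_{x_2x_2}g_{x_1x_1}-2f_{x_1x_2}g_{x_1x_2}.
\end{equation}
We pose them on $\TT^2_L=\RR^2/(L_1\ZZ\times L_2\ZZ)$, where $L_1,L_2>0$ are arbitrary. The deflection $w$ and the Airy stress function $\chi$ are real, periodic and of zero mean. The energy
\[
E=\frac1{L_1L_2}\int_{\TT^2_L}\left(\frac12(\partial_tw)^2+\frac12(\Delta w)^2+\frac14(\Delta\chi)^2\right)dx
\]
is conserved, and smooth data give global smooth solutions (see Appendix \ref{app:approx}, and \cite{CL} for the theory in bounded domains).

Let $\Gamma=\gamma_1\ZZ\times\gamma_2\ZZ$, with $\gamma_i=2\pi/L_i$, and write $w=\sum_{k\in\Gamma\setminus\{0\}}\hat w_k e^{ik\cdot x}$. We measure a solution by the $H^s\times H^{s-2}$ norm
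\[
\|w(t)\|_s^2=\sum_{k\in\Gamma\setminus\{0\}}\left(|k|^{2s}|\hat w_k(t)|^2+|k|^{2s-4}|\partial_t\hat w_k(t)|^2\right).
\]
The energy bounds $\|w(t)\|_2$ for all time. So a large increase of $\|w(t)\|_s$ with $s>2$ means that energy has moved to short wavelengths.

Physicists expect such a transfer. D\"uring, Josserand and Rica \cite{DJR06} derived a wave kinetic equation from \eqref{eq:vK} and predicted a direct energy cascade. Since the experiments \cite{BCOT,Mordant}, vibrating plates have been one of the standard systems in which wave turbulence is tested. That theory is statistical and formal, and it leaves a deterministic question open:

\medskip
{\it Do the von K\'arm\'an equations have solutions that start small in a high Sobolev norm and later become large in it?}
\medskip

Bourgain \cite{Bourgain} drew attention to questions of this type for Hamiltonian equations, and most of what is known concerns the nonlinear Schr\"odinger equation (NLS). Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} obtained growth from arbitrarily small to arbitrarily large size for the cubic NLS on the square torus. Their construction was extended to other nonlinearities in \cite{HP,GHP}. Chen \cite{Chen} has recently constructed unbounded orbits for the cubic equation on the square torus. On irrational tori the exact four-wave resonances of NLS are too few to sustain a cascade \cite{SW}. Using near resonances, Giuliani and Guardia \cite{GG} obtained growth by any factor for almost all periods, and growth from small to large size for a set of periods of positive Hausdorff dimension. Other mechanisms give growth for the Szeg\H o equation \cite{GeGr} and for water waves with constant vorticity \cite{LMMT}.

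The closest result for an equation of plate type is due to Giuliani, Guardia, Mart\'\i n and Pasquali \cite{GGMP}. For the cubic beam equation on $\TT^2$ they construct chaotic-like exchanges of energy among finitely many modes. These exchanges do not make Sobolev norms grow, and the authors explain why the chain of periodic orbits of \cite{CKSTT} does not carry over. We know of no earlier result on growth of Sobolev norms for \eqref{eq:vK}.

Our first theorem answers the question above. It shows that the norm can behave in any way we choose.

\begin{theorem}\label{thm:main}
Let $L_1,L_2>0$ and $s>1$, $s\neq2$. Let $f:[0,1]\to[0,\infty)$ be continuous and let $\delta>0$. Then there are a global smooth solution $w$ of \eqref{eq:vK}, whose initial data are trigonometric polynomials, and a time $T>0$ such that
\[
\Big|\,\|w(t)\|_s-f(t/T)\Big|<\delta\qquad\text{for all }t\in[0,T].
\]
In particular, for all $\delta,K>0$ some solution satisfies $\|w(0)\|_s<\delta$ and $\|w(T)\|_s>K$.
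\end{theorem}

A high Sobolev norm can grow even if only a tiny part of the energy moves. Here almost all of it can be moved, and we can choose where it goes. The amplitude of the travelling wave with wave vector $k$, and its share of the energy, are
\begin{equation}\label{def:a}
a_k=\frac1{\sqrt2}\left(|k|\,\hat w_k+\frac{i}{|k|}\,\partial_t\hat w_k\right),
\qquad
\EE_k(t)=\frac{|k|^2|a_k(t)|^2}{E}.
\end{equation}
Note that $\sum_k\EE_k\le1$.

\begin{theorem}\label{thm:transfer}
Let $L_1,L_2>0$, let $\xi_1,\dots,\xi_n\in\RR^2\setminus\{0\}$, and let $\pi_1,\dots,\pi_n>0$ have sum $1$. For all $s\geq2$ and $\delta>0$ there are a smooth solution of \eqref{eq:vK} with $0<\|w(0)\|_s<\delta$, numbers $R,T>0$, and distinct modes $k_1,\dots,k_n\in\Gamma$ with $|k_j/R-\xi_j|<\delta$, such that
\[
\sum_{|k|\le\delta R}\EE_k(0)>1-\delta
\qquad\text{and}\qquad
\sum_{j=1}^n\big|\EE_{k_j}(T)-\pi_j\big|<\delta .
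\]
\end{theorem}

For $n=1$, long waves turn almost entirely into one short plane wave. For large $n$, the rescaled final spectrum approximates any given probability measure on $\RR^2$.

\begin{remark}
Theorem \ref{thm:main} is false for $s=2$, because $\frac12\|w\|_2^2\le E\le\frac12\|w\|_2^2+C\|w\|_2^4$. For $1<s<2$ the growth comes from a transfer to low frequencies.
\end{remark}

\begin{remark}
The proof uses only exact resonances, and these are the same for all $L_1,L_2$. Since \eqref{eq:vK} is invariant under rotations, both theorems hold on every flat torus whose dual lattice contains two nonzero orthogonal vectors, for instance the hexagonal one.
\end{remark}

\begin{remark}
As in \cite{CKSTT}, the growth is arbitrarily large but finite, and the data depend on its size. We do not obtain an unbounded orbit, nor an explicit bound on $T$. Plates with a boundary are not covered.
\end{remark}

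\section{Main ideas and plan of the proof}

This section is informal, and the proofs do not depend on it.

\subsection{Features of the equation}

The linear frequency of the mode $k$ is $|k|^2$, as for NLS. The nonlinearity differs from that of NLS in three ways, and we use all of them.

\begin{itemize}
\item ({\it Three waves can merge into one}) There are resonances $k=k_1+k_2+k_3$, $|k|^2=|k_1|^2+|k_2|^2+|k_3|^2$; see \cite{DJR06,DJR15}. These relations can be solved in each coordinate separately, so the periods play no role. By splitting a mode repeatedly we get a tree. Its leaves are long waves, and its root is a short wave.

\item ({\it Parallel waves do not interact}) A surface $w=w(e\cdot x)$ is developable, so it produces no stress. Nearly parallel waves interact weakly, even when their amplitudes are much larger than those of the other modes.

\item ({\it Long waves can act on short waves at no cost}) The frequency shift that a long wave induces on a short one tends to zero with the ratio of the wave numbers. However, two nearly opposite long waves couple two nearly equal short waves with a coefficient of order one. In the norms that we consider, such long waves are negligible.
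\end{itemize}

\subsection{Steering the phases: a model with one resonance}

Take one resonance, with amplitudes $b_1,b_2,b_3$ and $b_0$, and suppose that $|b_0|^2=X$ and $|b_1|^2=|b_2|^2=|b_3|^2=1-X$. In the resonant approximation
\[
\dot X=2g\,X^{1/2}(1-X)^{3/2}\sin\phi,\qquad \phi=\arg\big(b_1b_2b_3\ol{b_0}\big).
\]
The resonant Hamiltonian is positive at $X=0$ and vanishes at $X=1$. So no orbit joins these two states: the nonlinear frequency shifts turn $\phi$ and reverse the transfer.

If we could choose $\phi(\tau)$, then $X$ could follow any slow path in $(0,1)$. We arrange this by adding modes. Each mode of the tree is coupled to a weak neighbouring mode through a pair of long waves. If one wave of the pair may be forced at will, the phase of the tree mode can be prescribed exactly. The force is then supplied by the equation itself. A triple of strong, nearly parallel long waves acts on that wave like a source $Ce^{-i\nu\tau}$, and finite sums of such sources approximate any force on a bounded time interval.

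\subsection{Plan of the proof}

\begin{itemize}
\item Theorem \ref{thm:closed} says that a generic set of modes built by splittings has no resonances except the intended ones. It is proved in Appendix \ref{app:closed}.
\item Theorem \ref{thm:orbit} gives an orbit of the resonant system with the desired transfer. This is the main step, and it occupies Sections \ref{sec:orbit}--\ref{sec:pumps}.
\item Theorem \ref{thm:approx} says that small solutions of \eqref{eq:vK} follow this orbit. It is proved in Appendix \ref{app:approx}.
\end{itemize}
The dependence among the statements is
\[
\begin{array}{c}
\boxed{\text{Theorems \ref{thm:main} and \ref{thm:transfer}}}\\[2pt]
\Uparrow\\[2pt]
\boxed{\text{Theorem \ref{thm:orbit}}}\ +\ \boxed{\text{Theorem \ref{thm:approx}}}
\end{array}
\qquad\qquad
\begin{array}{c}
\boxed{\text{Theorem \ref{thm:orbit}}}\\[2pt]
\Uparrow\\[2pt]
\boxed{\text{Theorem \ref{thm:closed}}}\ +\ \boxed{\text{Lemmas \ref{lem:limit}--\ref{lem:pumps}}}
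\end{array}
\]

\subsection{Origin of the tools}

The general framework is that of \cite{CKSTT}: a finite resonant set in generic rational position, a comparison with the full equation in $\ell^1$, and a final dilation. Computing a control from a prescribed trajectory is a standard device of control theory \cite{FLMR}. Treating strong waves as given sources is the undepleted pump approximation of nonlinear optics (see \cite{Boyd}). The new step is to build such a control inside the autonomous equation, from modes of negligible norm. It takes the place of the heteroclinic chain of \cite{CKSTT}.

\section{Three intermediate theorems}\label{sec:three}

Write $k\wedge l=\det(k,l)$, so that $[e^{ik\cdot x},e^{il\cdot x}]=(k\wedge l)^2e^{i(k+l)\cdot x}$. For nonzero $k,l$ with $k+l\ne0$ put
\begin{equation}\label{def:c}
c(k,l)=\frac{(k\wedge l)^2}{|k|\,|l|\,|k+l|^2}
=\big|\sin\angle(k,k+l)\big|\,\big|\sin\angle(l,k+l)\big|,
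\end{equation}
and put $c(k,-k)=0$. Then $0\le c\le1$, and $c(k,l)=c(l,k)=c(\lambda k,\lambda l)$ for real $\lambda\ne0$.

By \eqref{def:a} we have $\hat w_k=(a_k+\ol{a_{-k}})/(\sqrt2|k|)$ and
\begin{equation}\label{eq:norm}
\|w\|_s^2=2\sum_k|k|^{2s-2}|a_k|^2 .
\end{equation}
Every finitely supported complex sequence $a$ corresponds to real trigonometric data. With the notation $a^+=a$, $a^-=\ol a$, equation \eqref{eq:vK} becomes
\begin{equation}\label{eq:a}
i\dot a_k=|k|^2a_k+\NN_k(a),\qquad k\in\Gamma\setminus\{0\},
\end{equation}
where
\begin{equation}\label{def:N}
\NN_k(a)=\frac14\sum_{\sigma_1k_1+\sigma_2k_2+\sigma_3k_3=k}
c(\sigma_1k_1,\sigma_2k_2)\,c(\sigma_3k_3,-k)\,
a_{k_1}^{\sigma_1}a_{k_2}^{\sigma_2}a_{k_3}^{\sigma_3}.
\end{equation}
The sum runs over nonzero modes $k_i$ and signs $\sigma_i=\pm$. A term is \emph{resonant} if
\begin{equation}\label{eq:resonance}
\sigma_1|k_1|^2+\sigma_2|k_2|^2+\sigma_3|k_3|^2=|\sigma_1k_1+\sigma_2k_2+\sigma_3k_3|^2 .
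\end{equation}
Let $\NN^{\res}$ be the sum of the resonant terms. The \emph{resonant system} is
\begin{equation}\label{eq:res}
i\dot b_k=\NN_k^{\res}(b).
\end{equation}
We denote its time variable by $\tau$. A finite set $\Lambda\subset\RR^2\setminus\{0\}$ is \emph{closed} if \eqref{eq:resonance} with $k_1,k_2,k_3\in\Lambda$ implies $\sum\sigma_ik_i\in\Lambda$. On sequences supported in a closed set, \eqref{eq:res} is an ordinary differential equation. This equation does not change when the set is dilated.

We build closed sets from the rational functions
\begin{equation}\label{def:alpha}
\big(\alpha_1(p),\alpha_2(p),\alpha_3(p)\big)=\frac{(1+p,\ p+p^2,\ -p)}{1+p+p^2},
\end{equation}
which satisfy $\sum\alpha_i=\sum\alpha_i^2=1$. Let $A_i(p,p')=\mathrm{diag}(\alpha_i(p),\alpha_i(p'))$. The \emph{splitting} of $k\in\RR^2$ with parameters $(p,p')$ has the three \emph{parts} $k_i=A_i(p,p')k$. They satisfy
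\begin{equation}\label{eq:split}
k_1+k_2+k_3=k,\qquad |k_1|^2+|k_2|^2+|k_3|^2=|k|^2 .
\end{equation}

\begin{definition}
A \emph{scheme} is a finite set $V$ of vertices, built from the empty set by a sequence of operations of the two kinds below. Each operation has its own pair of real parameters $(p,p')$, and assigns a mode $k_v\in\RR^2$ to each new vertex $v$.
\begin{itemize}
\item Add a \emph{free} vertex $v$, with $k_v=(\gamma_1p,\gamma_2p')$.
\item \emph{Split} an existing vertex $v$: add three vertices $v_1,v_2,v_3$, with $k_{v_i}=A_i(p,p')k_v$.
\end{itemize}
A vertex may be split several times. A value of the parameters is \emph{separated} if $k_v\neq0$ for all $v$, and $k_u\ne\pm k_v$ for all $u\ne v$.
\end{definition}

For separated parameters, the \emph{model system} is $i\dot b_v=\partial h/\partial\ol{b_v}$, $v\in V$, with
\begin{equation}\label{def:h}
h=\sum_{\{u,v\}\subset V,\ u\neq v}S_{uv}|b_u|^2|b_v|^2
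+\sum_{\text{splittings}}g\,\big(b_{v_1}b_{v_2}b_{v_3}\ol{b_v}+\ol{b_{v_1}b_{v_2}b_{v_3}}\,b_v\big).
\end{equation}
Here
\begin{equation}\label{def:S}
S_{uv}=\tfrac12\left(c(k_u,k_v)^2+c(k_u,-k_v)^2\right),
\end{equation}
and the coefficient of a splitting of $k$ into $k_1,k_2,k_3$ is
\begin{equation}\label{def:g}
g=\tfrac12\big(c(k_1,k_2)c(k_3,-k)+c(k_1,k_3)c(k_2,-k)+c(k_2,k_3)c(k_1,-k)\big).
\end{equation}
The separated parameters form an open set, and these coefficients are continuous on it.

\begin{theorem}\label{thm:closed}
For every scheme there is a nonzero polynomial in the parameters such that the following holds outside its zero set. The parameters are separated, the set $\Lambda=\{k_v:v\in V\}$ is closed, and the resonant system on $\Lambda$ is the model system.
\end{theorem}

We call such parameters \emph{generic}. Generic rational parameters are dense, and for them $\Lambda\subset\QQ\Gamma$.

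\begin{theorem}\label{thm:orbit}
Fix $s>1$, $\kappa>0$, vectors $\xi_1,\dots,\xi_n\in\RR^2\setminus\{0\}$, numbers $I_1,\dots,I_n>0$ and a smooth function $X:[0,1]\to(0,1)$. There are a closed set $\Lambda\subset\QQ\Gamma$, disjoint subsets $\{k_1\},\dots,\{k_n\},\Lambda_1,\dots,\Lambda_n$ of $\Lambda$, a time $T_0>0$, and a solution $b$ of \eqref{eq:res} on $[0,T_0]$ supported in $\Lambda$, with the following properties.
\begin{enumerate}
\item[(i)] For each $j$ we have $|k_j-\xi_j|<\kappa$, $\ |k|<\kappa$ for all $k\in\Lambda_j$, and $\sum_{k\in\Lambda_j}|k|^2=|k_j|^2$.
\item[(ii)] Define
\[
B_k(\tau)=\begin{cases}
\sqrt{I_j\,X(\tau/T_0)}&\text{if }k=k_j,\\
\sqrt{I_j\,(1-X(\tau/T_0))}&\text{if }k\in\Lambda_j,\\
0&\text{otherwise.}
\end{cases}
\]
Then, for all $\tau\in[0,T_0]$,
\begin{equation}\label{eq:follow}
\sum_{k\in\Lambda}\left(|k|+|k|^{s-1}\right)\Big||b_k(\tau)|-B_k(\tau)\Big|<\kappa .
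\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:approx}
Let $\Lambda\subset\Gamma$ be closed, let $b$ be a solution of \eqref{eq:res} on $[0,T_0]$ supported in $\Lambda$, and let $\mu\ge0$. There are $C,\eps_0>0$ such that for $0<\eps<\eps_0$ the solution of \eqref{eq:a} with $a(0)=\eps b(0)$ satisfies
\[
\sum_{k}(1+|k|)^\mu\left|a_k(t)-\eps e^{-i|k|^2t}b_k(\eps^2t)\right|\le C\eps^3
\qquad\text{for }0\le t\le T_0\eps^{-2}.
\]
\end{theorem}

We now deduce the main results. Given $\Lambda$ and $b$ from Theorem \ref{thm:orbit}, let $R$ be a positive integer with $R\Lambda\subset\Gamma$. The sequence with value $b_k$ at $Rk$ solves \eqref{eq:res} on the closed set $R\Lambda$. We call $w^\eps$ the solution of \eqref{eq:vK} that Theorem \ref{thm:approx} associates with it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=1+\max f$, and choose a smooth $Y:[0,1]\to(0,1)$ with $|M\sqrt Y-f|<\delta/2$. Put $X=Y$ if $s>2$, and $X=1-Y$ if $s<2$. Choose $\kappa\in(0,1/2)$ so small that
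\[
(2\kappa)^{|s-2|}+2^{s-1}\kappa<\frac{\delta}{4M}.
\]
Apply Theorem \ref{thm:orbit} with $n=1$, $|\xi_1|=1$ and $I_1=1$. Set
\[
P=|k_1|^{2s-2},\qquad Q=\sum_{k\in\Lambda_1}|k|^{2s-2},\qquad W=\sqrt{\max(P,Q)} .
\]
By (i), $|k_1|>1/2$, so $W\geq2^{1-s}$. Also $|k|<2\kappa|k_1|$ on $\Lambda_1$ and $\sum_{\Lambda_1}|k|^2=|k_1|^2$. Hence
\[
Q\le(2\kappa)^{2(s-2)}P\quad\text{if }s>2,\qquad
P\le(2\kappa)^{2(2-s)}Q\quad\text{if }s<2.
\]
Since $\sum|k|^{2s-2}B_k^2=XP+(1-X)Q$, in both cases
\[
Y\le W^{-2}\sum_k|k|^{2s-2}B_k^2\le Y+(2\kappa)^{2|s-2|},
\]
where $X$ and $Y$ are evaluated at $\tau/T_0$. Let $N(\tau)=(\sum|k|^{2s-2}|b_k(\tau)|^2)^{1/2}$. By \eqref{eq:follow} and the triangle inequality,
\begin{equation}\label{eq:NW}
\left|\frac{N(\tau)}W-\sqrt{Y(\tau/T_0)}\right|\le(2\kappa)^{|s-2|}+2^{s-1}\kappa<\frac\delta{4M}.
\end{equation}
Theorem \ref{thm:approx} with $\mu=s-1$ and \eqref{eq:norm} give, uniformly on $[0,T_0]$,
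\[
\|w^\eps(\tau\eps^{-2})\|_s=\sqrt2\,R^{s-1}\eps\,\big(N(\tau)+O(\eps^2)\big).
\]
For every positive integer $\lambda$, the function $w(t,x)=w^\eps(\lambda^2t,\lambda x)$ solves \eqref{eq:vK} on the same torus, and $\|w(t)\|_s=\lambda^s\|w^\eps(\lambda^2t)\|_s$. Take
\[
\eps=\frac{M}{\sqrt2\,R^{s-1}W\lambda^s},\qquad T=\frac{T_0}{\lambda^2\eps^2}.
\]
Then $\|w(t)\|_s=MN(T_0t/T)/W+O(\lambda^{-2s})$ on $[0,T]$. For large $\lambda$, the theorem follows from \eqref{eq:NW} and the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Apply Theorem \ref{thm:orbit} with Sobolev index $2$, with $I_j=\pi_j/|\xi_j|^2$, and with the affine function $X$ such that $X(0)=\kappa$ and $X(1)=1-\kappa$. By (i) and (ii), as $\kappa\to0$,
\[
\sum_{k\in\Lambda}|k|^2|b_k(0)|^2\to1,\qquad
\sum_{|k|<\kappa}|k|^2|b_k(0)|^2\to1,\qquad
|k_j|^2|b_{k_j}(T_0)|^2\to\pi_j .
\]
The initial data of $w^\eps$ are $\eps$ times fixed trigonometric polynomials. So its energy is $\eps^2R^2\sum|k|^2|b_k(0)|^2+O(\eps^4)$. By Theorem \ref{thm:approx}, for fixed $\kappa$ and $k\in\Lambda$,
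\[
\lim_{\eps\to0}\EE_{Rk}(\tau\eps^{-2})=\frac{|k|^2|b_k(\tau)|^2}{\sum_l|l|^2|b_l(0)|^2}.
\]
Take $\kappa<\delta$ small, and then $\eps$ small. The theorem holds for $w^\eps$, with the modes $Rk_j$ and the time $T=T_0\eps^{-2}$.
\end{proof}

\section{The steered cascade: proof of Theorem \ref{thm:orbit}}\label{sec:orbit}

We work with real parameters, and make them rational only in the last step.

\subsection{The scheme}\label{sec:scheme}

From \eqref{def:alpha}, $\alpha(2)=\frac17(3,6,-2)$ and $\alpha'(2)=\frac1{49}(-8,5,3)$. Fix an open interval $U\ni2$ so small that
\begin{equation}\label{def:U}
\begin{aligned}
&\text{no }\alpha_i'\text{ vanishes on }U,\text{ and}\\
&\text{the three sets }|\alpha_i|(U)\text{ are disjoint and contained in }(1/4,7/8).
\end{aligned}
\end{equation}
For the splitting of $k=(x,y)$ with parameters $(p,p')$ we have
\begin{equation}\label{eq:wedges}
k_1\wedge k_2=xy\,\alpha_1(p)\alpha_1(p')(p'-p),\qquad
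k_3\wedge k=xy\,\big(\alpha_3(p)-\alpha_3(p')\big).
\end{equation}
All terms of \eqref{def:g} are nonnegative. Hence $g>0$ whenever $xy\neq0$ and $p,p'$ are distinct points of $U$.

The scheme has four parts.

\paragraph{The forest.} Start with $n$ free vertices, the \emph{roots}. Place the $j$th one at distance less than $\kappa$ from $\xi_j$, off the coordinate axes. Split each root, then each of its three parts, and so on for $J\geq1$ generations, always with distinct parameters $p,p'\in U$. Call the resulting set of vertices $\FF$. The vertices of the last generation are the \emph{leaves}, and $\Lambda_j$ is the set of modes of the leaves of the $j$th tree.

Each splitting multiplies lengths by less than $7/8$. By this and \eqref{eq:split}, property (i) of Theorem \ref{thm:orbit} holds if $J$ is large. By Theorem \ref{thm:closed} we may take the parameters of the forest separated. We fix them, and write $k_v=(x_v,y_v)$ for $v\in\FF$; note that $x_vy_v\ne0$. If $v$ is not a leaf, we denote its parts by $v_1,v_2,v_3$ and the coefficient of its splitting by $g_v>0$.

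\paragraph{The steering vertices.} Fix a unit vector $e=(e_1,e_2)$ such that
\begin{equation}\label{def:e}
e_1e_2\ne0,\qquad |e_1/x_v|\ne|e_2/y_v|\quad\text{for all }v\in\FF .
\end{equation}
Let $\ell_v$, $v\in\FF$, be distinct powers of $4$, and let $\rho>0$ be small. Split every $v\in\FF$, leaves included, with parameters
\begin{equation}\label{def:steer}
(p,p')=\rho\,\ell_v\left(\frac{e_1}{x_v},\frac{e_2}{y_v}\right).
\end{equation}
Call the three parts $v^*,v^+,v^-$, in this order, and call the coefficient $g_v^*$.

\paragraph{The tuning vertex.} Add a free vertex $q$ with $k_q=\rho\,e^\perp$, where $e^\perp=(-e_2,e_1)$.

\paragraph{The pumps.} Let $U_v\subset U$, $v\in\FF$, be finite sets, and let $\theta>0$ be small. For each $v\in\FF$ and each $p\in U_v$, split $v^+$ with parameters $(p,p+\theta)$. The parts are the \emph{pumps} $(v,p,i)$, $i=1,2,3$. Call the coefficient $g_{v,p}$.

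\medskip
The vertices $v$ and $v^*$, for $v\in\FF$, are called \emph{high}. All other vertices are \emph{low}; their modes are $O(\rho)$. The \emph{core} consists of all vertices except the pumps. The sets $U_v$, then $\theta$, and then $\rho$ remain to be chosen.

\subsection{Three lemmas}

The first lemma describes the limit $\rho\to0$. Put $\varphi(r)=r^2/(1+r^2)^2$.

\begin{lemma}\label{lem:limit}
Fix the sets $U_v$. For every sufficiently small $\theta>0$, the parameters are separated when $\rho$ is small, and the coefficients of \eqref{def:h} converge as $\rho\to0$. The limits, which we denote by the same letters, have the following properties.
\begin{enumerate}
\item[(a)] $S_{uu'}=0$ if $u$ is high and $u'$ is low.
\item[(b)] The coefficients that involve only core vertices do not depend on $\theta$ or on the sets $U_v$. Moreover $g_v^*>0$ for all $v\in\FF$.
\item[(c)] Let $u=(v,p,i)$ be a pump. As $\theta\to0$ we have $S_{uq}\to\varphi(\ell_v\alpha_i(p))$, and $S_{uu'}=O(\theta^4)$ for all $u'\ne q$. Also $C^{-1}\theta^4\le g_{v,p}\le C\theta^4$, with $C$ independent of $\theta$.
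\end{enumerate}
\end{lemma}

Let $h^\theta$ be the Hamiltonian \eqref{def:h} with the limit coefficients. Let $h_{\core}$ be the sum of its terms that contain no pump. By (b), $h_{\core}$ is already fixed. We consider the \emph{forced core system}
\begin{equation}\label{eq:forced}
i\dot b_{v^+}=\frac{\partial h_{\core}}{\partial\ol{b_{v^+}}}+F_v(\tau)\quad(v\in\FF),
\qquad
i\dot b_u=\frac{\partial h_{\core}}{\partial\ol{b_u}}\quad\text{for all other core vertices }u.
\end{equation}
The forces act only on low vertices. Nevertheless they can produce the desired transfer exactly.

\begin{lemma}\label{lem:forced}
For every $\eta>0$ there are $T_0>0$, smooth forces $F_v:[0,T_0]\to\CC$, and a solution of \eqref{eq:forced} on $[0,T_0]$, such that $|b_q|=1$ and
\begin{equation}\label{eq:moduli}
|b_u(\tau)|^2=\begin{cases}
I_j\,X(\tau/T_0)&\text{if $u$ is the $j$th root},\\
I_j\,(1-X(\tau/T_0))&\text{if $u$ is a leaf of the $j$th tree},\\
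\eta^2&\text{if $u$ is any other high vertex}.
\end{cases}
\end{equation}
\end{lemma}

The last lemma replaces the forces by pumps.

\begin{lemma}\label{lem:pumps}
Let $b$ solve \eqref{eq:forced} on $[0,T_0]$, with continuous forces and $|b_q|=1$. Let $\eta'>0$. There are finite sets $U_v\subset U$ such that, for all sufficiently small $\theta>0$, the system with Hamiltonian $h^\theta$ has a solution $\tilde b$ on $[0,T_0]$ with
\[
|\tilde b_u(\tau)-b_u(\tau)|<\eta'\qquad\text{for all high vertices $u$ and all }\tau\in[0,T_0].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Choose $\eta>0$ such that
\[
4\eta\sum_{v\in\FF}\left(|k_v|+|k_v|^{s-1}\right)<\kappa .
\]
Apply Lemma \ref{lem:forced}, and then Lemma \ref{lem:pumps} with $\eta'=\eta$. Fix the resulting $T_0$, sets $U_v$, number $\theta$ and solution $\tilde b$. Regard $B$ as indexed by the vertices. Then $\big||\tilde b_u|-B_u\big|<2\eta$ on $[0,T_0]$ for every high vertex $u$.

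For small $\rho>0$, let $b^\rho$ solve the model system with $b^\rho(0)=\tilde b(0)$. By Lemma \ref{lem:limit} and continuous dependence on the coefficients, $b^\rho$ exists on $[0,T_0]$ and converges uniformly to $\tilde b$ as $\rho\to0$.

Consider the sum \eqref{eq:follow} for $b^\rho$. The low vertices have bounded amplitudes and modes $O(\rho)$. Since $s>1$, their contribution tends to zero. Also $k_{v^*}\to k_v$. So the upper limit, as $\rho\to0$, of the maximum of this sum on $[0,T_0]$ is at most
\[
2\cdot2\eta\sum_{v\in\FF}\left(|k_v|+|k_v|^{s-1}\right)<\kappa .
\]
Fix $\rho$ so small that the parameters are separated and \eqref{eq:follow} holds on $[0,T_0]$.

Finally, replace all parameters of the scheme by nearby generic rational ones, and keep the same initial amplitudes. The modes, the coefficients and the solution on $[0,T_0]$ depend continuously on the parameters. So the strict inequalities in (i) and (ii) persist. The identity in (i) holds for all parameters, by \eqref{eq:split}. By Theorem \ref{thm:closed}, the set $\Lambda\subset\QQ\Gamma$ is closed and we have a solution of \eqref{eq:res} on it.
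\end{proof}

\section{The limit coefficients: proof of Lemma \ref{lem:limit}}\label{sec:limit}

All coefficients are polynomials in the numbers $c(k_u,\pm k_{u'})$ with $u\ne u'$. We go through the possible pairs.

As $p\to0$,
\[
\alpha_2(p)=p+O(p^2),\qquad \alpha_3(p)=-p+O(p^2),\qquad 1-\alpha_1(p)=\alpha_2(p)+\alpha_3(p)=p^2+O(p^3).
\]
So \eqref{def:steer} gives
\begin{equation}\label{eq:d}
k_{v^\pm}=\pm\rho\,\ell_ve+O(\rho^2),\qquad
k_v-k_{v^*}=k_{v^+}+k_{v^-}=\rho^2\ell_v^2\,d_v+O(\rho^3),
\end{equation}
where $d_v=(e_1^2/x_v,\ e_2^2/y_v)$. By \eqref{def:e},
\begin{equation}\label{eq:dwedge}
d_v\wedge e=e_1e_2\left(\frac{e_1}{x_v}-\frac{e_2}{y_v}\right)\ne0,\qquad
d_v\wedge k_v=x_vy_v\left(\frac{e_1^2}{x_v^2}-\frac{e_2^2}{y_v^2}\right)\ne0 .
\end{equation}

\paragraph{A high and a low vertex.} The high mode has a nonzero limit and the low mode tends to zero. Since $c(k,l)\le|k||l|/|k+l|^2$, we get $c(k_u,\pm k_{u'})\to0$. This proves (a).

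\paragraph{Two high vertices.} Unless the pair is $\{v,v^*\}$, the limit modes belong to two different vertices of $\FF$. They are then neither equal nor opposite, and $c$ is continuous there. For the pair $\{v,v^*\}$, the difference of the modes is nonzero by \eqref{eq:d}, and its direction tends to that of $d_v$. By \eqref{def:c},
\begin{equation}\label{eq:lim1}
c(k_{v^*},k_v)\to0,\qquad c(k_{v^*},-k_v)\to\sin^2\angle(k_v,d_v).
\end{equation}

\paragraph{Two low vertices.} As $c$ is homogeneous of degree zero, we may divide the modes by $\rho$. The limits $\hat k_u=\lim k_u/\rho$ are
\[
\hat k_{v^\pm}=\pm\ell_ve,\qquad \hat k_q=e^\perp,\qquad
\hat k_{(v,p,i)}=\ell_vA_i(p,p+\theta)e=\ell_v\alpha_i(p)\,e+O(\theta).
\]
The positive numbers $\ell_v$ and $\ell_v|\alpha_i(p)|$, for $v\in\FF$, $p\in U_v$ and $i=1,2,3$, are all distinct. Indeed, those with a given $v$ lie in $(\ell_v/4,\ell_v]$, these intervals are disjoint, and within one interval we use \eqref{def:U}. So the vectors $\hat k_u$ and $\hat k_u\pm\hat k_{u'}$ are bounded away from zero for small $\theta$, with the sole exception of $\hat k_{v^+}+\hat k_{v^-}$. Apart from this exception, $c(k_u,\pm k_{u'})\to c(\hat k_u,\pm\hat k_{u'})$. For the exception, \eqref{eq:d} shows that $k_{v^+}+k_{v^-}\ne0$ and
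\begin{equation}\label{eq:lim2}
c(k_{v^+},k_{v^-})\to\sin^2\angle(e,d_v).
\end{equation}

We have proved separation and convergence. The modes of the core do not depend on $\theta$ or on the sets $U_v$. In formula \eqref{def:g} for $g_v^*$, the first two products pair high with low vertices, so they tend to zero. By \eqref{eq:dwedge}--\eqref{eq:lim2}, the limit is
\[
g_v^*=\tfrac12\sin^2\angle(e,d_v)\,\sin^2\angle(k_v,d_v)>0 .
\]
This proves (b).

For (c), let $u$ be a pump and let $u'\ne q$ be another low vertex. Then $\hat k_u\wedge\hat k_{u'}=O(\theta)$, and the denominators in \eqref{def:c} stay away from zero. So $c(\hat k_u,\pm\hat k_{u'})=O(\theta^2)$. Together with (a), this gives $S_{uu'}=O(\theta^4)$ for all $u'\neq q$, and $g_{v,p}=O(\theta^4)$. For the lower bound on $g_{v,p}$, keep only the first term of \eqref{def:g}. Apply \eqref{eq:wedges} with $k=\ell_ve$ and $p'=p+\theta$. Since $e_1e_2\ne0$ and $\alpha_3'(p)\ne0$, both determinants have exact order $\theta$, so this term has exact order $\theta^4$. Finally, $c(re,\pm e^\perp)=|r|/(1+r^2)$, which gives the limit of $S_{uq}$. \qed

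\section{The forced system: proof of Lemma \ref{lem:forced}}\label{sec:forced}

For a core vertex $u$ and for $v\in\FF$ put
\[
\Omega_u=\sum_{u'\ne u}S_{uu'}|b_{u'}|^2,\qquad
M_v=g_v\,b_{v_1}b_{v_2}b_{v_3}\ol{b_v},\qquad
m_v=g_v^*\,b_{v^*}b_{v^+}b_{v^-}\ol{b_v},
\]
where the sum runs over the core. Let $\hat v$ be the vertex of $\FF$ of which $v$ is a part. We set $M_v=0$ if $v$ is a leaf, and $M_{\hat v}=0$ if $v$ is a root. As long as $b_v$, $b_{v^*}$ and $b_{v^-}$ do not vanish, the unforced equations in \eqref{eq:forced} are equivalent to
\begin{align}
i\dot b_v\ol{b_v}&=\Omega_v|b_v|^2+M_v+\ol{M_{\hat v}}+m_v, &&v\in\FF,\label{eq:tree}\\
i\dot b_u\ol{b_u}&=\Omega_u|b_u|^2+\ol{m_v}, &&u\in\{v^*,v^-\},\label{eq:aux}\\
i\dot b_q&=\Omega_qb_q.\label{eq:q}
\end{align}
We solve them explicitly.

\paragraph{Step 1: the forest.} Prescribe the moduli of the high vertices by \eqref{eq:moduli}. They are smooth, and bounded below by a positive constant independent of $T_0$. So for $T_0$ large we can define, for each vertex $v$ of the $j$th tree that is not a leaf, the smooth function
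\[
\phi_v(\tau)=\arcsin\frac{I_j\,X'(\tau/T_0)}{2T_0\,g_v\,|b_{v_1}||b_{v_2}||b_{v_3}||b_v|}.
\]
Put $\vartheta_v=0$ at the leaves. Going from the leaves to the roots, put $\vartheta_v=\vartheta_{v_1}+\vartheta_{v_2}+\vartheta_{v_3}-\phi_v$. Define $b_v=|b_v|e^{i\vartheta_v}$ for $v\in\FF$. Then every splitting of the $j$th tree carries the same flux:
\begin{equation}\label{eq:flux}
2\,\Im M_v=\frac{d}{d\tau}\big(I_jX(\tau/T_0)\big).
\end{equation}

\paragraph{Step 2: the required value of $m_v$.} By Lemma \ref{lem:limit}(a), $\Omega_v$ involves only high vertices, so it is known. Define
\[
\tilde m_v=i\dot b_v\ol{b_v}-\Omega_v|b_v|^2-M_v-\ol{M_{\hat v}} .
\]
Equation \eqref{eq:tree} says that $m_v=\tilde m_v$. We have
\[
2\,\Im\tilde m_v=\frac d{d\tau}|b_v|^2-2\,\Im M_v+2\,\Im M_{\hat v}.
\]
By \eqref{eq:moduli} and \eqref{eq:flux}, the right side vanishes in all three cases: $v$ a root, $v$ a leaf, and $v$ neither. So $\tilde m_v$ is real.

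\paragraph{Step 3: the other vertices.} Prescribe
\[
|b_{v^-}|=|b_q|=1,\qquad |b_{v^+}|^2=\frac{\tilde m_v^2}{(g_v^*)^2\,\eta^2\,|b_v|^2}.
\]
Now all the $\Omega_u$ are known smooth real functions. Define
\[
b_u(\tau)=|b_u|\exp\left(-i\int_0^\tau\Big(\Omega_u+\frac{\tilde m_v}{|b_u|^2}\Big)\right)\quad\text{for }u\in\{v^*,v^-\},
\qquad
b_q(\tau)=\exp\left(-i\int_0^\tau\Omega_q\right).
\]
Since $\tilde m_v$ is real, these functions have the prescribed constant moduli. Then define
\[
b_{v^+}=\frac{\tilde m_v}{g_v^*\,b_{v^*}b_{v^-}\ol{b_v}} ,
\]
which is possible because $g_v^*>0$. This function is smooth, has the prescribed modulus, and gives $m_v=\tilde m_v$. Hence \eqref{eq:tree}--\eqref{eq:q} hold.

\paragraph{Step 4: the forces.} Only the equations for the $b_{v^+}$ remain. They hold if we define
$F_v=i\dot b_{v^+}-\partial h_{\core}/\partial\ol{b_{v^+}}$. \qed

\section{The pumps: proof of Lemma \ref{lem:pumps}}\label{sec:pumps}

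\paragraph{Step 1: the available frequencies.} For $v\in\FF$ consider the rational function
\[
\nu_v(p)=\sum_{i=1}^3\varphi\big(\ell_v\alpha_i(p)\big)=\sum_{i=1}^3\frac{\ell_v^2\,\alpha_i(p)^2}{\big(1+\ell_v^2\alpha_i(p)^2\big)^2}.
\]
For $p\in U$ we have $\sum\alpha_i^2=1$ and $\alpha_i^2<1$. Hence $\nu_v(p)>\ell_v^2/(1+\ell_v^2)^2=\nu_v(0)$. So $\nu_v$ is not constant, and $\nu_v(U)$ contains an open interval.

It follows that the functions $e^{-i\nu_v(p)\tau}$, $p\in U$, span a dense subspace of $C([0,T_0];\CC)$. Indeed, if a complex measure on $[0,T_0]$ annihilates them, then its Fourier transform is entire and vanishes on an interval, so the measure is zero.

Choose finite sets $U_v\subset U$ and numbers $C_{v,p}\in\CC$ such that
\[
\tilde F_v(\tau)=\sum_{p\in U_v}C_{v,p}\,e^{-i\nu_v(p)\tau}
\]
is uniformly close to $F_v$. If it is close enough, the solution $b'$ of \eqref{eq:forced} with forces $\tilde F_v$ and $b'(0)=b(0)$ exists on $[0,T_0]$, and all its components stay within $\eta'/2$ of those of $b$. The sets $U_v$ and the numbers $C_{v,p}$ are now fixed.

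\paragraph{Step 2: the limit $\theta\to0$.} In the system with Hamiltonian $h^\theta$, the equation for $b_q$ only rotates its phase, and the other equations involve only $|b_q|$. So we put $|b_q|=1$ and drop that equation; the phase is recovered afterwards by an integration. Rescale the pumps by
\[
b_{(v,p,i)}=g_{v,p}^{-1/3}\,z_{(v,p,i)} .
\]
For a vertex $u\ne q$, the frequency shift caused by the pumps is
\[
\Sigma_u=\sum_{u'=(v,p,i)\ne u}S_{uu'}\,g_{v,p}^{-2/3}\,|z_{u'}|^2 .
\]
By Lemma \ref{lem:limit}(c), its coefficients are $O(\theta^4\theta^{-8/3})=O(\theta^{4/3})$. The core equations are
\[
i\dot b_{v^+}=\frac{\partial h_{\core}}{\partial\ol{b_{v^+}}}+\Sigma_{v^+}b_{v^+}+\sum_{p\in U_v}z_{(v,p,1)}z_{(v,p,2)}z_{(v,p,3)},
\qquad
i\dot b_u=\frac{\partial h_{\core}}{\partial\ol{b_u}}+\Sigma_ub_u,
\]
the second one for the remaining core vertices $u\ne q$. For a pump $u=(v,p,i)$, with $\{i,i',i''\}=\{1,2,3\}$, we get
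\[
i\dot z_u=\Big(S_{uq}+\Sigma_u+\sum_{u'\in\core,\ u'\ne q}S_{uu'}|b_{u'}|^2\Big)z_u
+g_{v,p}^{2/3}\,b_{v^+}\,\ol{z_{(v,p,i')}z_{(v,p,i'')}} .
\]
This is a polynomial system of fixed dimension. By Lemma \ref{lem:limit}(c), its coefficients converge as $\theta\to0$. In the limit the terms $\Sigma_u$ disappear, and the pump equations become
\[
i\dot z_{(v,p,i)}=\varphi\big(\ell_v\alpha_i(p)\big)\,z_{(v,p,i)} .
\]
Take the initial data $b(0)$ on the core, and $z_{(v,p,1)}=C_{v,p}$, $z_{(v,p,2)}=z_{(v,p,3)}=1$. In the limit system,
\[
\sum_{p\in U_v}z_{(v,p,1)}z_{(v,p,2)}z_{(v,p,3)}=\tilde F_v(\tau).
\]
So its solution exists on $[0,T_0]$, and its core components are those of $b'$. By continuous dependence on the coefficients, for small $\theta$ the solution with the same initial data exists on $[0,T_0]$, and its high components stay within $\eta'/2$ of those of $b'$. Undoing the rescaling gives $\tilde b$. \qed

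\appendix

\section{Generic schemes are closed: proof of Theorem \ref{thm:closed}}\label{app:closed}

Let $\mathbf p$ be the list of the first parameters of all operations, and $\mathbf p'$ the list of the second ones. Then
\[
k_v=\big(\gamma_1r_v(\mathbf p),\ \gamma_2r_v(\mathbf p')\big)
\]
for rational functions $r_v$ without real poles. A free vertex has $r_v=p$, and a splitting gives $r_{v_i}=\alpha_i(p)r_v$. In both cases $p$ is a new variable.

The $r_v$ are nonzero, and no two of them are proportional. Indeed, a new function depends on the new variable while the old ones do not, and the ratios $\alpha_i/\alpha_j$ are not constant for $i\ne j$. In particular, the parameters are separated outside the zero set of a nonzero polynomial.

Take three vertices, not necessarily distinct, with functions $x,y,z$ and signs $\sigma_1,\sigma_2,\sigma_3$. The difference of the two sides of \eqref{eq:resonance} is
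\begin{equation}\label{eq:divisor}
\gamma_1^2D(\mathbf p)+\gamma_2^2D(\mathbf p'),\qquad
D=\sigma_1x^2+\sigma_2y^2+\sigma_3z^2-(\sigma_1x+\sigma_2y+\sigma_3z)^2 .
\end{equation}
Setting $\mathbf p=\mathbf p'$, we see that it vanishes identically only if $D\equiv0$.

\medskip\noindent{\bf Claim.} {\it Up to order, $D\equiv0$ only in the following cases.
\begin{enumerate}
\item[1.] The signs are $(+,+,-)$, and the vertices are $(v,u,u)$.
\item[2.] The signs are $(+,+,+)$, and the vertices are the three parts of one splitting.
\item[3.] The signs are $(-,-,+)$, and the vertices are two distinct parts of one splitting, followed by the vertex that was split.
\end{enumerate}}

For the signs $(-,-,-)$ we have $D\le-x^2$, so $D\not\equiv0$. For $(+,+,-)$ we have $D=-2(x-z)(y-z)$, which gives case 1. For $(+,+,+)$ and $(-,-,+)$, the function $D$ is a nonzero constant multiple of
\[
Q_1(x,y,z)=xy+yz+zx\qquad\text{and}\qquad Q_2(x,y;z)=z(x+y)-x^2-xy-y^2,
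\]
respectively.

Suppose first that a vertex is repeated. We have
\[
Q_1(x,x,z)=x(x+2z),\qquad Q_2(x,x;z)=x(2z-3x),\qquad Q_2(x,y;x)=-y^2 .
\]
Two of our functions are either equal or not proportional, so none of these vanishes identically.

Now suppose that the three vertices are distinct. Consider the last operation that created one of them, and let $p$ be its variable. Call the vertices created by this operation new, and the earlier ones old.

\emph{One new vertex.} Regard $Q_1$ or $Q_2$ as a polynomial in the new function, with coefficients independent of $p$. This polynomial is not zero. Its constant term is the product of the two old functions for $Q_1$, and $-(x^2+xy+y^2)$ for $Q_2$ with $z$ new. For $Q_2$ with $x$ or $y$ new, its leading coefficient is $-1$. For generic values of the old variables, the new function takes infinitely many values as $p$ varies. So $D\not\equiv0$.

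In the remaining cases the operation is a splitting, say of a vertex with function $r$. At $p=0,\infty,-1$ the vector $\alpha(p)$ equals $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. So we can evaluate an identity $D\equiv0$ at a point where any one chosen part equals $r$ and the other two vanish.

\emph{Two new vertices.} Let $x,y$ be new and $z$ old. At $(x,y)=(r,0)$ we get
\[
Q_1(x,y,z)=rz,\qquad Q_2(x,y;z)=r(z-r).
\]
The first is not zero. The second is zero only if $z=r$, which is case 3. If instead the old vertex carries a minus sign, the expression is $Q_2(x,z;y)$. At $(x,y)=(0,0)$ it equals $-z^2\not\equiv0$.

\emph{Three new vertices.} For $Q_1$ this is case 2. At $(x,y,z)=(r,0,0)$ we get $Q_2=-r^2\not\equiv0$. The claim is proved.

\medskip
Multiply together the polynomial that ensures separation and the numerators of the finitely many expressions \eqref{eq:divisor} that do not vanish identically. Outside the zero set of the product, the resonant triples are exactly those of the claim. For them, $\sum\sigma_ik_i$ is the mode of $v$ in case 1, of the split vertex in case 2, and of the third part in case 3. So $\Lambda$ is closed.

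It remains to collect the terms of \eqref{def:N}. In case 1 with $u=v$ the coefficient is zero, since $c(k,\pm k)=0$. In case 1 with $u\neq v$, the six orderings contribute
\[
\tfrac14\left(0+2c(k_v,k_u)^2+2c(k_v,-k_u)^2\right)|b_u|^2b_v=S_{uv}|b_u|^2b_v
\]
to the equation for $b_v$. In case 2 they contribute $g\,b_{v_1}b_{v_2}b_{v_3}$ to the equation for $b_v$. In case 3 they contribute $g\,b_v\ol{b_{v_2}b_{v_3}}$ to the equation for $b_{v_1}$, and likewise for $v_2$ and $v_3$. These are the equations with Hamiltonian \eqref{def:h}. \qed

\section{Comparison with the full equation: proof of Theorem \ref{thm:approx}}\label{app:approx}

We first check that smooth solutions are global. Let $\ell^1_\mu$ and $\ell^2_\mu$ be the sequence spaces with weight $(1+|k|)^\mu$. The map $\NN$ is a cubic convolution with bounded coefficients. So for $\mu\geq0$ it is Lipschitz on bounded subsets of $\ell^1_\mu$, and
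\[
\|\NN(a)\|_{\ell^2_\mu}\le C\|a\|_{\ell^1_0}^2\|a\|_{\ell^2_\mu}.
\]
For $\mu>1$ we have $\ell^2_\mu\subset\ell^1_0$, and \eqref{eq:a} is locally well posed in $\ell^2_\mu$. The energy bounds $\|a\|_{\ell^2_1}$. As in \cite{BG}, splitting the sum at a suitable frequency and using the Cauchy--Schwarz inequality gives
\[
\|a\|_{\ell^1_0}^2\le C(E)\log\big(2+\|a\|_{\ell^2_\mu}\big).
\]
By Gronwall's inequality, every norm $\|a\|_{\ell^2_\mu}$ stays finite for all time.

Now write $a_k(t)=\eps e^{-i|k|^2t}\beta_k(\eps^2t)$. Then $\beta(0)=b(0)$ and
\[
i\frac{d\beta}{d\tau}=\NN^{\tau/\eps^2}(\beta),\qquad
\NN_k^t(\beta)=e^{i|k|^2t}\,\NN_k\big(\{e^{-i|l|^2t}\beta_l\}_l\big).
\]
The maps $\NN^t$ are Lipschitz on bounded subsets of $\ell^1_\mu$, uniformly in $t$. Since $b$ has finite support,
\[
\NN^t(b)=\NN^{\res}(b)+\sum_{\omega\ne0}e^{i\omega t}\NN_{(\omega)}(b).
\]
The sum is finite, and each $\NN_{(\omega)}(b)$ is a finitely supported sequence of cubic polynomials in $b,\ol b$. In particular there is no small divisor problem, whatever the periods. Since $\Lambda$ is closed, $b$ satisfies \eqref{eq:res} at every mode of $\Gamma\setminus\{0\}$. Hence
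\[
i\big(\beta(\tau)-b(\tau)\big)=\int_0^\tau\Big(\NN^{\tau'/\eps^2}(\beta)-\NN^{\tau'/\eps^2}(b)\Big)d\tau'
+\sum_{\omega\ne0}\int_0^\tau e^{i\omega\tau'/\eps^2}\NN_{(\omega)}\big(b(\tau')\big)\,d\tau' .
\]
One integration by parts shows that the last sum is $O(\eps^2)$ in $\ell^1_\mu$, uniformly on $[0,T_0]$. So, as long as $\|\beta-b\|_{\ell^1_\mu}\le1$,
\[
\|\beta(\tau)-b(\tau)\|_{\ell^1_\mu}\le C\eps^2+C\int_0^\tau\|\beta-b\|_{\ell^1_\mu}\,d\tau',
\]
with $C$ independent of $\eps$. Gronwall's inequality gives $\|\beta-b\|_{\ell^1_\mu}\le C\eps^2e^{CT_0}$. For small $\eps$ this is less than $1$, so the bound holds on all of $[0,T_0]$. Multiplying by $\eps$ gives the theorem. \qed

\section{Notation}

\begin{itemize}
\item $\Gamma$: the dual lattice of the torus.
\item $a_k$, $\EE_k$: wave amplitudes and energy shares, see \eqref{def:a}.
\item $b_k$, $\tau$: amplitudes and time in the resonant system \eqref{eq:res}.
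\item $c$, $S_{uv}$, $g$: interaction coefficients, see \eqref{def:c}, \eqref{def:S}, \eqref{def:g}.
\item $\alpha_i$, $A_i$: the functions and matrices that define a splitting, see \eqref{def:alpha}.
\item $\FF$: the forest along which the energy moves.
\item $v^*,v^+,v^-$: the steering vertices of $v\in\FF$.
\item $q$, $(v,p,i)$: the tuning vertex and the pumps.
\item $\eta$: the amplitude of the high vertices other than roots and leaves.
\item $\theta$: the order of the angles between the pumps.
\item $\rho$: the order of the low modes.
\item $R$, $\lambda$, $\eps$: the common denominator, the final dilation, and the amplitude.
\end{itemize}
The choices are made in this order: $\kappa$, the forest, $e$ and the $\ell_v$, $\eta$, $T_0$, the sets $U_v$, $\theta$, $\rho$, the rational parameters, $R$, and finally $\lambda$ and $\eps$.

\end{document}
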